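\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\norm}[1]{\left\Vert #1\right\Vert}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}

\begin{document}

\title[Ergodic theorems for non-commuting products]{Ergodic theorems for non-commuting products along rotations and Hardy sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a step function on a torus, whose values generate a dense subgroup of a compact group, defines an ergodic extension of almost every translation. The group need not be abelian or finite, and its generators are arbitrary. We also show that Kakutani's random ergodic theorem holds in the mean along explicit deterministic sequences. For instance, let $c>1$ be a non-integer, let $w_n$ be the residue of $[n^c]$ modulo $q$, and let $S_0,\ldots,S_{q-1}$ be any invertible measure preserving transformations. Then the averages $\frac1N\sum_{n=1}^N f(S_{w_n}\cdots S_{w_1}z)$ converge in $L^2$ to the projection of $f$ on the functions invariant under all the $S_i$. The function $t^c$ can be replaced by any Hardy field function of polynomial growth whose distance from every rational polynomial grows faster than $t\log t$. Both results follow from a rigidity theorem for invariant sections of unitary cocycles.
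\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $S_0,\ldots,S_{q-1}$ be invertible measure preserving transformations of a probability space $(Z,\nu)$, not assumed to satisfy any relation, and let $w_1,w_2,\ldots$ be a sequence of indices. Consider the averages
\begin{equation}\label{E:averages}
\frac1N\sum_{n=1}^N f(S_{w_n}\cdots S_{w_1}z).
\end{equation}
Suppose that the indices are chosen independently and uniformly at random. The random ergodic theorem (\cite{UvN45}, \cite{Ka51}) then says that the averages \eqref{E:averages} converge almost surely to $\E(f|\mathcal I)$, where $\mathcal I$ is the $\sigma$-algebra of sets invariant under every $S_i$. In particular, if $g_0,\ldots,g_{q-1}$ generate a dense subgroup of a compact group $K$, then the products
\begin{equation}\label{E:products}
g_{w_1}g_{w_2}\cdots g_{w_n}
\end{equation}
are almost surely equidistributed in $K$. Veech \cite{Ve71} used normal numbers to build sequences of indices that work for all compact groups and all generators at once. The relation of such sequences to the mean ergodic theorem was studied by Losert and Rindler \cite{LR78}.

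Much less is known when the indices come from a system of zero entropy. The basic case is the coding of a translation. Here one is given a step function $u\colon\T^d\to K$ and asks whether the transformation
\begin{equation}\label{E:skew}
(y,g)\mapsto (y+\alpha,\, g\,u(y))
\end{equation}
of $\T^d\times K$ is ergodic. For abelian groups there is a large literature; see \cite{Ve69}, \cite{Or83}, and the survey \cite{DF15}. For finite groups and $d=1$, Veech \cite{Ve75} proved ergodicity when the values of $u$ generate $K$, the discontinuities are rational, and $\alpha$ has bounded partial quotients. The theorem of Kerckhoff, Masur, and Smillie \cite{KMS86} covers finite groups for $d=1$ and almost every $\alpha$. For connected non-abelian groups, the results we know of take the \emph{values} of $u$ to be typical. This is so in the work of Scheglov \cite{Sc19} on interval exchanges, and in that of Pilatowsky-Cameo, Dag, Ho, and Choi \cite{PDHC23} on Fibonacci words. Over two-dimensional translations, Chevallier and Conze \cite{CC25} give conditions under which a group valued step function is not a coboundary, a property weaker than ergodicity.

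This leaves the following problem: \emph{is \eqref{E:skew} ergodic for almost every $\alpha$ whenever the values of $u$ generate a dense subgroup of $K$?} As far as we know, it has been open even when $K=SO(3)$ and $u$ takes one value on each half of the circle.

We answer this question affirmatively, for every compact group and in every dimension (Theorem~\ref{T:Translations}). The group can even be replaced by an arbitrary ergodic family of measure preserving transformations.

When the linear sequence $n\alpha$ is replaced by one that grows faster, no exceptional set of parameters is needed. For example, we show that if $c>1$ is not an integer and
$$
w_n=[n^c] \bmod q,
$$
then the averages \eqref{E:averages} converge to $\E(f|\mathcal I)$ in $L^2(\nu)$ for \emph{every} choice of transformations, and the products \eqref{E:products} are equidistributed for \emph{every} choice of generators (Theorem~\ref{T:Hardy} and its corollaries). The same holds with any of the sequences
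\begin{equation}\label{E:examples}
[\sqrt2\,n^2],\quad [n^3+\pi n^2],\quad [n(\log n)^2],\quad [n^2\log (n+1)]
\end{equation}
in place of $[n^c]$. The precise statements are collected in the next section.

\section{Main results}

By a \emph{system} we mean a Lebesgue probability space together with an invertible measure preserving transformation. Hilbert spaces are complex and separable, compact groups are metrizable, and $m$ is the Haar measure of a torus.

We call a map $u$ from $\T^d$ to some set a \emph{step function} if it takes at most countably many values, each on a Borel set of positive measure, and if for some constant $C$ we have
\begin{equation}\label{E:perimeter}
m(\{y\in\T^d\colon u(y+v)\neq u(y)\})\leq C|v| \quad \text{for every } v\in\R^d.
\end{equation}
A step function is \emph{regular} if it is constant in a neighborhood of almost every point. A function that is constant on each piece of a finite partition into non-degenerate intervals or polytopes is a regular step function. So is the indicator function of a small ball.

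A \emph{Hardy field} is a field of germs at $+\infty$ of real functions that is closed under differentiation, and $\HH$ denotes the union of all such fields. It contains all functions built from $t$ and real constants by arithmetic operations, $\exp$, and $\log$. We always choose representatives defined on $[1,\infty)$. We write $a(t)\prec b(t)$ when $a(t)/b(t)\to0$, and say that $a$ has \emph{polynomial growth} if $a(t)\prec t^k$ for some $k\in\N$.

\subsection{Hardy sequences}

\subsubsection{Convergence}
Our first result is a mean ergodic theorem for products of unitary operators.

\begin{theorem}\label{T:Hardy}
Let $a\in\HH$ have polynomial growth and satisfy
\begin{equation}\label{E:far}
|a(t)-p(t)|\succ t\log t\quad\text{for every } p\in\Q[t].
\end{equation}
Let $U$ be a regular step function on $\T$ whose values are unitary operators on a Hilbert space $V$, and let $P$ be the orthogonal projection on the vectors fixed by all these values.

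Then for every $\xi\in V$ we have, in norm,
$$
\lim_{N\to\infty}\frac1N\sum_{n=1}^N U(a(1))\,U(a(2))\cdots U(a(n))\,\xi=P\xi .
$$
\end{theorem}

\begin{remarks}
$\bullet$ Condition \eqref{E:far} holds for $t^c$ when $c>1$ is not an integer, for the functions in \eqref{E:examples}, and for every polynomial with an irrational coefficient in degree at least $2$.

$\bullet$ The function $t\log t$ cannot be replaced by any function that is $\prec t$. Indeed, let $a(t)=\alpha t$ with $\alpha$ irrational, let $u$ equal $-1$ on $[0,1/3)$ and $1$ elsewhere, and put $U(y)=u(y-\alpha)u(y)$. Then $P=0$, but the products equal $u(0)u(n\alpha)$ and have mean $-1/3$.
\end{remarks}

For measure preserving transformations this gives the following.

\begin{corollary}\label{C:Transformations}
Let $a$ be as in Theorem~\ref{T:Hardy}, let $q\in\N$, and put $w_n=[a(n)]\bmod q$.

Then for all invertible measure preserving transformations $S_0,\ldots,S_{q-1}$ of a Lebesgue probability space $(Z,\nu)$ and every $f\in L^2(\nu)$, the averages \eqref{E:averages} converge to $\E(f|\mathcal I)$ in $L^2(\nu)$. In particular, every measurable set $A$ satisfies
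$$
\lim_{N\to\infty}\frac1N\sum_{n=1}^N\nu\big(A\cap (S_{w_n}\cdots S_{w_1})^{-1}A\big)\geq \nu(A)^2 .
$$
\end{corollary}

\subsubsection{Equidistribution}
Next we specialize to compact groups.

\begin{corollary}\label{C:Compact}
Let $(w_n)$ be as in Corollary~\ref{C:Transformations}, and suppose that $g_0,\ldots,g_{q-1}$ generate a dense subgroup of a compact group $K$.

Then the sequence $(g_{w_1}\cdots g_{w_n})_{n\in\N}$ is equidistributed in $K$.
\end{corollary}

\begin{remarks}
$\bullet$ Consequently, a finite automaton whose letters act by permutations that generate a transitive group visits all its states equally often while reading $(w_n)$. Taking $K=\Z/q\Z$, we see that the sums $\sum_{k\leq n}[k^c]$ are equidistributed modulo $q$ for every non-integer $c>1$.

$\bullet$ The conclusion fails for $a(t)=\sqrt t$. Take $q=3$ and let $g_0,g_1,g_2$ be a basis of $(\Z/2\Z)^3$. Every run of equal indices has odd length, so the products move around a hexagon and miss two elements of the group.
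\end{remarks}

We can also handle infinitely many generators. In the terminology of \cite{Ve71}, the next result gives a uniformly distributed sequence generator. It is defined by a closed formula and involves no normal number.

\begin{corollary}\label{C:Generator}
Let $r_n=\big\lceil-\log_2\max\big(\{\sqrt2\,n^2\},\{\sqrt3\,n^2\}\big)\big\rceil$, and suppose that $g_1,g_2,\ldots$ generate a dense subgroup of a compact group $K$.

Then the sequence $(g_{r_1}\cdots g_{r_n})_{n\in\N}$ is equidistributed in $K$.
\end{corollary}

\subsection{Skew products}
In the next two theorems, $y\mapsto S_y$ is a step function whose values are invertible measure preserving transformations of a Lebesgue probability space $(Z,\nu)$. We say that the family $(S_y)$ is \emph{ergodic} if the constants are the only functions in $L^2(\nu)$ invariant under all the $S_y$.

\subsubsection{Toral translations}
The following theorem solves the problem stated in the introduction.

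\begin{theorem}\label{T:Translations}
Let $d\in\N$.

$(i)$ If the family $(S_y)_{y\in\T^d}$ is ergodic, then for almost every $\alpha\in\T^d$ the transformation $(y,z)\mapsto(y+\alpha,S_yz)$ of $\T^d\times Z$ is ergodic.

$(ii)$ Let $u\colon\T^d\to K$ be a step function whose values generate a dense subgroup of the compact group $K$. Then \eqref{E:skew} is ergodic for almost every $\alpha$. If $u$ is regular, then for each such $\alpha$ and every $y\in\T^d$ the products $u(y+\alpha)\cdots u(y+n\alpha)$ are equidistributed in $K$.
\end{theorem}

\begin{remarks}
$\bullet$ The example after Theorem~\ref{T:Hardy} shows that an irrational $\alpha$ can be exceptional.

$\bullet$ There is no such result for smooth functions. For instance, $u(y)=e^{i\cos 2\pi y}$ is a coboundary over every irrational rotation.
\end{remarks}

\subsubsection{Skew shifts}
Over skew shifts we get a criterion valid for every frequency.

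\begin{theorem}\label{T:SkewShift}
Let $k\geq2$, let $\alpha$ be irrational, and suppose that the family $(S_y)_{y\in\T}$ is ergodic.

Then the transformation
$$
(x_1,\ldots,x_k,z)\mapsto(x_1+\alpha,\,x_2+x_1,\,\ldots,\,x_k+x_{k-1},\,S_{x_k}z)
$$
of $\T^k\times Z$ fails to be ergodic if and only if there are a non-zero integer $j$ and a non-zero $f\in L^2(\nu)$ such that $f\circ S_y=e^{2\pi i j\alpha}f$ for every $y\in\T$.
\end{theorem}

\subsubsection{Invariant sections}
All the previous results are deduced from one statement. Let $(\Omega,\lambda,\theta)$ be any system and let $b\colon\Omega\to\T^d$ be measurable. On the space $X=\Omega\times\T^d\times\T^d$ consider the transformation
\begin{equation}\label{E:T}
T(\omega,s,y)=(\theta\omega,\ s+b(\omega),\ y+s),
\end{equation}
which is invertible and preserves $\mu=\lambda\times m\times m$. One may think of $y$ as a position and of $s$ as a velocity. Let $U$ be a step function on $\T^d$ with values in the unitary group of a Hilbert space $V$. An \emph{invariant section} is a function $\Phi\in L^2(\mu;V)$ such that
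\begin{equation}\label{E:section}
\Phi(x)=U(y)\,\Phi(Tx)\quad\text{for almost every } x=(\omega,s,y).
\end{equation}

\begin{theorem}\label{T:Sections}
Every invariant section agrees almost everywhere with a function of $(\omega,s)$ alone.
\end{theorem}

\subsection{Further directions}
Our method gives no rate of convergence, and it does not identify any particular good $\alpha$ in Theorem~\ref{T:Translations}. We also leave the following questions open.

\begin{problem}
Can the averages in Corollary~\ref{C:Transformations} diverge on a set of positive measure for a bounded function $f$?
\end{problem}

\begin{problem}
Does Theorem~\ref{T:Hardy} hold for $a(t)=t\log\log t$?
\end{problem}

\begin{problem}
For non-abelian $K$, is \eqref{E:skew} ergodic for almost every $\alpha$ when $u$ is a measurable function with finitely many essential values, generating a dense subgroup, but \eqref{E:perimeter} is not assumed?
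\end{problem}

\subsection{Structure of the article and main ideas}
Section~\ref{S:Background} lists the few known results that we use.

Theorem~\ref{T:Sections} is proved in Section~\ref{S:Sections}, in two steps. First we compare two nearby orbits whose codings differ in a single place. This device is classical for step cocycles (see \cite{Ve69}, \cite{Or83}, \cite{CC25}). It shows that at a jump of $U$ the two values of $U$ act in nearly the same way on the section. For scalar cocycles this essentially ends the proof. In general it does not, since two different operators can agree on a large subspace.

The second step is a positive commutator identity, which involves a small translation in $y$ and a monotone Fourier multiplier in $s$. Its only error term comes from the jumps, and the first step makes this term just small enough. The identity is in the spirit of Mourre's method \cite{Mo81} and of the energy identities of Guillemin and Kazhdan \cite{GK80}. We also recall that an energy identity for angular Fourier modes, with errors localized at the corners, underlies a 2026 preprint of OpenAI on the ergodicity of irrational triangular billiards, although we have not been able to consult its text. The idea of using such an identity in the presence of point singularities should be credited there, and that method may also reach the case $d=1$ of Theorem~\ref{T:Translations}. Our proof does not depend on it.

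The remaining results are proved in Section~\ref{S:Proofs}. To treat Hardy sequences we average over short blocks and replace $a(t)$ on each block by its Taylor polynomial, a technique used by Frantzikinakis in \cite{Fr10} and \cite{Fr22}. The statistics of the blocks are then described by systems of the form \eqref{E:T}.

\subsection{Notational conventions}
We write $\N=\{1,2,\ldots\}$, $\T=\R/\Z$, and $e(t)=e^{2\pi it}$. The integer and fractional parts of $t$ are $[t]$ and $\{t\}$, and $\E_{n\leq N}$ stands for $\frac1N\sum_{n=1}^N$. We write $a(t)\ll b(t)$ if $a(t)/b(t)$ is bounded for large $t$. The norm of $V$ is $\norm{\cdot}$, and that of $L^p(\mu;V)$ is $\norm{\cdot}_p$. Inner products are linear in the first variable.

\section{Background material}\label{S:Background}

\subsection{Hardy fields}
We refer to \cite{Bo94} for the following standard facts. Every element of $\HH$ has a limit in $[-\infty,\infty]$. Every Hardy field is contained in one that includes $\log t$ and all real polynomials. Hence, for $g\in\HH$ and $p\in\R[t]$, either $|g(t)-p(t)|\succ\log t$ or $g(t)-p(t)\ll\log t$. Moreover, for $g\in\HH$ and $k\in\N$,
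\begin{equation}\label{E:derivatives}
g(t)\prec t^k\quad\text{implies}\quad g^{(r)}(t)\to0\ \text{ for every } r\geq k.
\end{equation}
Indeed, if $g^{(r)}$ had a non-zero limit, then integration would give $t^r\ll g(t)$.

We use one equidistribution result.

\begin{theorem}[{\bf Boshernitzan \cite{Bo94}}]\label{T:Bosh}
Let $g\in\HH$ have polynomial growth.

Then $(g(n))_{n\in\N}$ is equidistributed modulo $1$ if and only if $|g(t)-p(t)|\succ\log t$ for every $p\in\Q[t]$.
\end{theorem}

\subsection{Ergodic theory}
Von Neumann's theorem states that for a unitary operator $W$ the averages $\E_{h\leq H}W^h$ converge strongly to the projection on the vectors fixed by $W$. Besides this we use Birkhoff's theorem and Weyl's criterion for compact groups. The criterion says that a sequence $(g_n)$ is equidistributed in $K$ if and only if $\E_{n\leq N}\pi(g_n)\to0$ for every non-trivial irreducible unitary representation $\pi$ of $K$.

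We also use the following form of the portmanteau theorem. If probability measures $\rho_i$ on a compact metric space converge weakly to $\rho$, then $\int F\,d\rho_i\to\int F\,d\rho$ for every bounded Borel function $F$ that is continuous $\rho$-almost everywhere.

\section{Invariant sections}\label{S:Sections}

In this section we prove Theorem~\ref{T:Sections}. For $v\in\R^d$ let
$$
R_v(\omega,s,y)=(\omega,s,y+v),\qquad E_v=\{y\in\T^d\colon U(y+v)\neq U(y)\}.
$$
The map $R_v$ preserves $\mu$ and commutes with $T$, and $m(E_v)\leq C|v|$ by \eqref{E:perimeter}. We also write $U$ for the unitary operator on $L^2(\mu;V)$ that multiplies a function by $U(y)$.

\subsection{A model problem}
This subsection is informal and is not used later. Suppose that $d=1$, that $\Omega$ is a point, and that $b=0$. Let $k$ and $l$ be the frequencies dual to $y$ and $s$. Composition with $T$ moves the frequency $(k,l)$ to $(k,l+k)$. So if $\psi$ is bounded and strictly increasing, the quantity
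\begin{equation}\label{E:model}
\sum_{k,l}k\,\psi(l)\,\Vert\widehat\Phi(k,l)\Vert^2
\end{equation}
increases strictly under composition with $T$, unless $\Phi$ is independent of $y$. On the other hand, multiplication by $U(y)$ commutes with Fourier multipliers in $s$, and away from the jumps it commutes with $\partial/\partial y$. If the jumps could be ignored, it would preserve \eqref{E:model}, and the theorem would follow.

The series \eqref{E:model} need not converge, so we use the translation $R_v$ in place of the derivative. The gain is then of order $|v|$. The jumps affect a set of measure $O(|v|)$, so the trivial bound for the error has the same order as the gain. We therefore have to improve this bound to $o(|v|)$.

\subsection{An estimate at the jumps}
For $n\in\Z$ let $y_n(x)$ be the last coordinate of $T^nx$.

\begin{lemma}\label{L:Pairwise}
For every Borel set $E\subset\T^d$ and every $n\neq0$ we have
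$$
\mu(\{y_0\in E,\ y_n\in E\})=m(E)^2.
$$
\end{lemma}

\begin{proof}
Iterating \eqref{E:T} forwards or backwards gives $y_n=y+ns+c_n(\omega)$ for some measurable function $c_n$. Multiplication by $n$ preserves $m$. So for fixed $\omega$ and $y$, the set of $s$ for which $y_n\in E$ has measure $m(E)$. Now integrate over $\omega\in\Omega$ and $y\in E$.
\end{proof}

\begin{lemma}\label{L:Jumps}
Let $\Phi$ be an invariant section with $\norm{\Phi}\leq1$ almost everywhere. Put $\Psi=\Phi\circ T$ and
\begin{equation}\label{E:J}
J_v=\Phi\circ R_v-U(\Psi\circ R_v).
\end{equation}

Then $J_v$ vanishes almost everywhere on $\{y\notin E_v\}$, and $\norm{J_v}_2^2=o(|v|)$ as $v\to0$.
\end{lemma}

\begin{proof}
Equation \eqref{E:section} reads $\Phi=U\Psi$. Evaluating it at $R_vx$ we get
$$
J_v(x)=\big(U(y+v)-U(y)\big)\Psi(R_vx),
$$
which proves the first assertion and shows that $\norm{J_v}\leq2$.

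Let $D=\Phi\circ R_v-\Phi$, so that $\norm{D}\leq 2$. Since $R_v$ commutes with $T$, we have $D\circ T=\Psi\circ R_v-\Psi$. Therefore
\begin{equation}\label{E:JD}
J_v=D-U(D\circ T).
\end{equation}
As $U(y)$ is unitary, it follows that
\begin{equation}\label{E:constant}
\norm{D(x)}=\norm{D(Tx)}\quad\text{for almost every $x$ with } y_0(x)\notin E_v.
\end{equation}

Fix $L\in\N$ and consider the sets
\begin{align*}
A&=\{y_0\in E_v\},\\
A^+&=A\cap\{y_1,\ldots,y_L\notin E_v\},\\
A^-&=A\cap\{y_{-1},\ldots,y_{-L}\notin E_v\}.
\end{align*}
By Lemma~\ref{L:Pairwise} we have $\mu(A\setminus A^\pm)\leq L\,m(E_v)^2$.

If $x\in A^+$ and $1\leq j\leq L$, then $T^jx\notin A$. Hence the sets $T^jA^+$, $1\leq j\leq L$, are pairwise disjoint. By \eqref{E:constant}, for almost every $x\in A^+$ we have $\norm{D(T^jx)}=\norm{D(Tx)}$ for these $j$. Consequently
$$
L\int_{A^+}\norm{D\circ T}\,d\mu=\sum_{j=1}^L\int_{T^jA^+}\norm{D}\,d\mu\leq\norm{D}_1 .
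$$
Likewise, the sets $T^{-j}A^-$, $0\leq j<L$, are pairwise disjoint, and for these $j$ we have $\norm{D(T^{-j}x)}=\norm{D(x)}$ almost everywhere on $A^-$. Thus
$$
L\int_{A^-}\norm{D}\,d\mu\leq\norm{D}_1 .
$$
Since $J_v$ vanishes off $A$, these estimates and \eqref{E:JD} give
$$
\norm{J_v}_1\leq\int_A\big(\norm{D}+\norm{D\circ T}\big)\,d\mu
\leq\frac2L\norm{\Phi\circ R_v-\Phi}_1+4LC^2|v|^2 .
$$

Let $\eta>0$ and take $L=\lceil\eta/|v|\rceil$. Translations act continuously on $L^1(\mu;V)$, so $\norm{\Phi\circ R_v-\Phi}_1\to0$ as $v\to0$. We obtain
$$
\limsup_{v\to0}\frac{\norm{J_v}_1}{|v|}\leq4C^2\eta .
$$
Since $\eta$ is arbitrary and $\norm{J_v}_2^2\leq2\norm{J_v}_1$, the lemma follows.
\end{proof}

\subsection{Proof of Theorem~\ref{T:Sections}}
We need an elementary fact about sine series.

\begin{lemma}\label{L:Sine}
Let $(c_j)_{j\in\N}$ be a summable sequence of non-negative numbers, and suppose that $\sum_jc_j\sin(2\pi jt)=o(t)$ as $t\to0^+$.

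Then $c_j=0$ for every $j$.
\end{lemma}

\begin{proof}
Integrating over $[0,\tau]$ we get
$$
\sum_{j\geq1}c_j\,\frac{1-\cos(2\pi j\tau)}{2\pi j}=o(\tau^2).
$$
The terms are non-negative, so each of them is $o(\tau^2)$. But the $j$-th term divided by $\tau^2$ tends to $\pi jc_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Sections}]
By \eqref{E:section} the function $\norm{\Phi}$ is $T$-invariant. So for every $M\in\N$ the function $M^{-1}\Phi\cdot\mathbf 1_{\{\norm{\Phi}\leq M\}}$ is an invariant section, and it is enough to treat these functions. We therefore assume that $\norm{\Phi}\leq1$, and we keep the notation of Lemma~\ref{L:Jumps}.

Expand $\Phi$ in a Fourier series in the last two variables:
$$
\Phi(\omega,s,y)=\sum_{k,l\in\Z^d}\phi_{k,l}(\omega)\,e(k\cdot y+l\cdot s).
$$
The numbers $\kappa_{k,l}=\int\norm{\phi_{k,l}}^2d\lambda$ have sum at most $1$. By \eqref{E:T},
\begin{equation}\label{E:Psi}
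\Psi(\omega,s,y)=\sum_{k,l\in\Z^d}\phi_{k,l}(\theta\omega)\,e(l\cdot b(\omega))\,e\big(k\cdot y+(l+k)\cdot s\big).
\end{equation}

Fix $i\in\{1,\ldots,d\}$ and a strictly increasing function $\psi\colon\Z\to[-1,1]$. Let $B$ be the operator on $L^2(\mu;V)$ that multiplies the $l$-th Fourier coefficient in the variable $s$ by $\psi(l_i)$. It has norm at most $1$. Since it acts only in the variable $s$, it commutes with $U$ and with multiplication by $\mathbf 1_{E_v}(y)$.

We have $B\Phi=UB\Psi$, and $U$ is unitary. Taking the inner product of \eqref{E:J} with $B\Phi$ therefore gives
\begin{equation}\label{E:identity}
\langle\Phi\circ R_v,B\Phi\rangle-\langle\Psi\circ R_v,B\Psi\rangle=\langle J_v,B\Phi\rangle .
\end{equation}
By Lemma~\ref{L:Jumps}, the right hand side satisfies
$$
|\langle J_v,B\Phi\rangle|=|\langle J_v,B(\mathbf 1_{E_v}\Phi)\rangle|
\leq\norm{J_v}_2\,m(E_v)^{1/2}=o(|v|).
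$$
We compute the left hand side by Parseval's identity, using \eqref{E:Psi} and the invariance of $\lambda$ under $\theta$. After a change of sign, \eqref{E:identity} becomes
\begin{equation}\label{E:flux}
\sum_{k,l\in\Z^d}\kappa_{k,l}\,\big(\psi(l_i+k_i)-\psi(l_i)\big)\,e(k\cdot v)=o(|v|).
\end{equation}

Let $v$ be $t$ times the $i$-th basis vector and take imaginary parts. The difference $\psi(l_i+k_i)-\psi(l_i)$ has the same sign as $k_i$. So \eqref{E:flux} gives $\sum_{j\geq1}c_j\sin(2\pi jt)=o(t)$, where
$$
c_j=\sum_{k,l\colon|k_i|=j}\kappa_{k,l}\,|\psi(l_i+k_i)-\psi(l_i)| .
$$
These numbers are non-negative and summable, so they all vanish by Lemma~\ref{L:Sine}. As $\psi$ is strictly increasing, $\kappa_{k,l}=0$ whenever $k_i\neq0$. This holds for every $i$, and hence $\phi_{k,l}=0$ for all $k\neq0$. In other words, $\Phi$ does not depend on $y$.
\end{proof}

\subsection{The values of an invariant section}
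Let $\Gamma$ be the countable group generated by the values of $U$, and set
\begin{equation}\label{E:V0}
V_0=\{\xi\in V\colon U(y)\gamma\xi=U(y')\gamma\xi\ \text{ for all } y,y'\in\T^d \text{ and } \gamma\in\Gamma\}.
\end{equation}
This closed subspace is $\Gamma$-invariant, and so is its orthogonal complement. It contains the vectors fixed by $\Gamma$, and all the values of $U$ have the same restriction to it. Let $T'(\omega,s)=(\theta\omega,s+b(\omega))$.

\begin{proposition}\label{P:Values}
Let $\Phi$ be an invariant section, regarded as a function of $(\omega,s)$.

Then for every value $U'$ of $U$ we have $\Phi=U'(\Phi\circ T')$ almost everywhere. Moreover, $\Phi$ takes its values in $V_0$ almost everywhere.
\end{proposition}

\begin{proof}
Each value of $U$ is taken on a set of positive measure, so the first claim follows from \eqref{E:section}, Theorem~\ref{T:Sections}, and Fubini's theorem. It can be rewritten as $(U')^{\pm1}\Phi=\Phi\circ(T')^{\mp1}$. Hence for each $\gamma\in\Gamma$ there is $r\in\Z$ with $\gamma\Phi=\Phi\circ(T')^{r}$ almost everywhere. Then $U'\gamma\Phi=\Phi\circ(T')^{r-1}$, and this does not depend on $U'$. There are only countably many pairs $(U',\gamma)$, so the second claim follows.
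\end{proof}

\section{Proof of the convergence and the ergodicity results}\label{S:Proofs}

\subsection{Convergence results}
We say that a sequence $(x_n)_{n\in\N}$ in $\T^d$ is \emph{affinely uniform} if
\begin{equation}\label{E:affine}
\lim_{N\to\infty}\E_{n\leq N}\,e\Big(\sum_{j=0}^{H}h_j\cdot x_{n+j}\Big)=0
\end{equation}
whenever $H\in\N$, $h_0,\ldots,h_H\in\Z^d$, and the vectors $\sum_jh_j$ and $\sum_jjh_j$ are not both zero. This is the only property of a sequence that our argument needs.

\begin{proposition}\label{P:Criterion}
Let $(x_n)$ be an affinely uniform sequence in $\T^d$. Let $U$ be a regular step function on $\T^d$ with values in the unitary group of $V$, and let $P$ be the projection on the vectors fixed by all its values.

Then $\E_{n\leq N}\,U(x_1)\cdots U(x_n)\,\xi\to P\xi$ for every $\xi\in V$.
\end{proposition}

\begin{proof}
Let $V_0$ be as in \eqref{E:V0}. On $V_0$ the products are the powers of a single unitary operator, whose fixed vectors form the range of $P$. So for $\xi\in V_0$ the claim is von Neumann's theorem. We may therefore assume that $\xi\perp V_0$. Then $P\xi=0$, and we have to show that the averages tend to $0$.

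\emph{Step 1: averaging over blocks.}
Let $Y=(\T^d)^\Z$, with the shift $(\sigma\zeta)_j=\zeta_{j+1}$. Put $x_n=0$ for $n\leq0$, and regard $\mathbf x=(x_n)$ as a point of $Y$. For $H\in\N$ and $\zeta\in Y$ define
\begin{equation}\label{E:AH}
A_H(\zeta)=\E_{h\leq H}\,U(\zeta_0)\cdots U(\zeta_{h-1})\,\xi .
\end{equation}
Write $G_n=U(x_1)\cdots U(x_n)$, with $G_0$ the identity. Then
$$
\E_{h\leq H}\,G_{n-1+h}\,\xi=G_{n-1}A_H(\sigma^n\mathbf x).
$$
Averaging over $n\leq N$ and using that $G_{n-1}$ is unitary, we get
\begin{equation}\label{E:blocks}
\norm{\E_{n\leq N}G_n\xi}\leq\E_{n\leq N}\norm{A_H(\sigma^n\mathbf x)}+\frac{2H}N\norm{\xi}.
\end{equation}
This inequality holds for every sequence $(x_n)$ and every $\xi$.

\emph{Step 2: the statistics of the blocks.}
Choose $N_i\to\infty$ along which the left hand side of \eqref{E:blocks} tends to its upper limit $\delta$. Passing to a subsequence, we can assume that the empirical measures of the points $\sigma^n\mathbf x$, $n\leq N_i$, converge weakly to a $\sigma$-invariant measure $\rho$ on $Y$.

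Let $\Lambda\subset Y$ be the closed subgroup of affine sequences $(y+js)_{j\in\Z}$, where $y,s\in\T^d$. A character $\zeta\mapsto e(\sum_jh_j\cdot\zeta_j)$ of $Y$ is non-trivial on $\Lambda$ exactly when $\sum_jh_j$ and $\sum_jjh_j$ are not both zero. By \eqref{E:affine} and shift invariance, every such character has zero integral with respect to $\rho$. Hence $\rho$ is invariant under translation by $\Lambda$.

Consider the map $\zeta\mapsto(\omega,s,y)$ given by
$$
\omega_j=\zeta_{j+2}-2\zeta_{j+1}+\zeta_j,\qquad s=\zeta_1-\zeta_0,\qquad y=\zeta_0 .
$$
It is an isomorphism of compact groups from $Y$ onto $Y\times\T^d\times\T^d$. It carries $\Lambda$ to $\{0\}\times\T^d\times\T^d$, and therefore it carries $\rho$ to a measure of the form $\lambda\times m\times m$. It carries $\sigma$ to the map
$$
(\omega,s,y)\mapsto(\sigma\omega,\ s+\omega_0,\ y+s).
$$
Thus $\lambda$ is $\sigma$-invariant and $(Y,\rho,\sigma)$ is a system of the form \eqref{E:T}. In particular, every coordinate $\zeta_j$ has distribution $m$.

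\emph{Step 3: conclusion.}
Since $U$ is regular, the bounded function $\norm{A_H}$ is continuous $\rho$-almost everywhere. Letting $N=N_i\to\infty$ in \eqref{E:blocks} gives
\begin{equation}\label{E:delta}
\delta\leq\int\norm{A_H}\,d\rho\quad\text{for every } H\in\N.
\end{equation}
The formula $(W\Phi)(\zeta)=U(\zeta_0)\Phi(\sigma\zeta)$ defines a unitary operator on $L^2(\rho;V)$, and $A_H=\E_{h\leq H}W^h\xi$, where $\xi$ is regarded as a constant function. By von Neumann's theorem, $A_H$ converges in $L^2(\rho;V)$ to an invariant section $\Phi$. Each $A_H$ takes values in $V_0^\perp$, and hence so does $\Phi$. By Proposition~\ref{P:Values}, $\Phi$ also takes values in $V_0$. So $\Phi=0$, and \eqref{E:delta} gives $\delta=0$.
\end{proof}

It remains to check the hypothesis for Hardy sequences.

\begin{lemma}\label{L:Taylor}
Let $a\in\HH$ have polynomial growth and satisfy \eqref{E:far}.

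Then the sequence $(a(n)\bmod1)_{n\in\N}$ is affinely uniform.
\end{lemma}

\begin{proof}
Let $h_0,\ldots,h_H$ be integers such that $\sum_jh_j$ and $\sum_jjh_j$ are not both zero. Choose $k\geq2$ with $a(t)\prec t^k$, and let $\partial$ denote differentiation. By \eqref{E:derivatives} and Taylor's formula,
$$
\sum_{j=0}^Hh_j\,a(t+j)=g(t)+o(1),
$$
where
$$
g=F(\partial)a,\qquad F(X)=\sum_{r=0}^{k-1}\Big(\sum_{j=0}^Hh_j\,j^r\Big)\frac{X^r}{r!}\in\Q[X].
$$
The function $g$ belongs to $\HH$ and has polynomial growth. By Theorem~\ref{T:Bosh}, it suffices to show that $|g(t)-p(t)|\succ\log t$ for every $p\in\Q[t]$.

Suppose instead that $g(t)-p(t)\ll\log t$ for some $p\in\Q[t]$. By our assumption on the $h_j$, the polynomial $F$ vanishes at $0$ to order at most one. So $X/F(X)$ is a power series with rational coefficients. Truncating it, we find $Q\in\Q[X]$ such that
$$
Q(X)F(X)\equiv X\pmod{X^k}.
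$$
By \eqref{E:derivatives} this gives $Q(\partial)g=a'+o(1)$. Again by \eqref{E:derivatives}, all the derivatives of $g-p$ of positive order tend to $0$, so that $Q(\partial)(g-p)\ll\log t$. It follows that
$$
a'(t)-(Q(\partial)p)(t)\ll\log t .
$$
Integrating, we get $a(t)-p_1(t)\ll t\log t$ for some $p_1\in\Q[t]$. This contradicts \eqref{E:far}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Hardy}]
Combine Lemma~\ref{L:Taylor} with Proposition~\ref{P:Criterion}.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{C:Transformations} and \ref{C:Compact}]
The function $a/q$ also satisfies \eqref{E:far}, and $w_n=i$ if and only if $\{a(n)/q\}\in[i/q,(i+1)/q)$. Given unitary operators $U_0,\ldots,U_{q-1}$, let $U$ equal $U_i$ on this interval. Theorem~\ref{T:Hardy} shows that $\E_{n\leq N}U_{w_1}\cdots U_{w_n}$ converges strongly to $P$.

For Corollary~\ref{C:Transformations} take $U_if=f\circ S_i$. Then $U_{w_1}\cdots U_{w_n}f=f\circ S_{w_n}\circ\cdots\circ S_{w_1}$ and $Pf=\E(f|\mathcal I)$. The limit in the last assertion equals $\int\E(\mathbf 1_A|\mathcal I)^2\,d\nu$, which is at least $\nu(A)^2$.

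For Corollary~\ref{C:Compact} take $U_i=\pi(g_i)$, where $\pi$ is a non-trivial irreducible representation of $K$. A vector fixed by all the $U_i$ is fixed by $\pi(K)$, so $P=0$. Weyl's criterion now applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:Generator}]
Let $\beta=(\sqrt2,\sqrt3)$ and $x_n=n^2\beta\in\T^2$. The phase in \eqref{E:affine} is a polynomial in $n$, in which $n^2$ and $n$ have the coefficients $(\sum_jh_j)\cdot\beta$ and $2(\sum_jjh_j)\cdot\beta$. At least one of them is irrational. By Weyl's equidistribution theorem, $(x_n)$ is affinely uniform.

Identify $\T^2$ with $[0,1)^2$ and let $Q_j=[0,2^{-j})^2$. Put $r(y)=j$ for $y\in Q_{j-1}\setminus Q_j$, and $r(0)=1$. Then $r_n=r(x_n)$. The symmetric difference of $Q_j$ and $Q_j-v$ has measure at most $4\cdot2^{-j}|v|$, so $r$ satisfies \eqref{E:perimeter} and is a regular step function. For each non-trivial irreducible representation $\pi$ of $K$, apply Proposition~\ref{P:Criterion} to $U(y)=\pi(g_{r(y)})$. As before $P=0$, and the result follows from Weyl's criterion.
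\end{proof}

\subsection{Ergodicity results}
In this subsection, unless stated otherwise, $V=L^2(\nu)$ and $U(y)f=f\circ S_y$. Let $T$ be as in \eqref{E:T}. A function $F\in L^2(\mu\times\nu)$ is invariant under $(x,z)\mapsto(Tx,S_yz)$ if and only if $\Phi(x)=F(x,\cdot)$ is an invariant section.

\begin{proof}[Proof of Theorem~\ref{T:Translations}]
$(i)$ Take $\Omega$ to be a point and $b=0$. Let $F$ be a square integrable function that is invariant under
$$
(s,y,z)\mapsto(s,\ y+s,\ S_yz).
$$
Here $T'$ is the identity. By Theorem~\ref{T:Sections} and Proposition~\ref{P:Values}, the function $F$ does not depend on $y$, and for almost every $s$ it is invariant, as a function of $z$, under all the $S_y$. The family is ergodic, so $F$ depends only on $s$.

Now let $f=f(y,z)$ range over a countable dense subset of $L^2(m\times\nu)$. By Birkhoff's theorem and the previous paragraph, the ergodic averages of $f$ converge to $\int f\,d(m\times\nu)$ for almost every $(s,y,z)$. By Fubini's theorem, for almost every $\alpha$ this holds for all these $f$ almost everywhere on the fiber $s=\alpha$. The transformation is ergodic on every such fiber.

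$(ii)$ Apply $(i)$ with $Z=K$ and $S_yg=g\,u(y)$. This family is ergodic because the values of $u$ generate a dense subgroup. This proves the first claim.

Suppose that $u$ is regular, and fix $\alpha$ for which \eqref{E:skew} is ergodic. Let $\pi$ be a non-trivial irreducible representation of $K$, let $\xi$ be a vector in its space, and now put $U=\pi\circ u$. With $A_H$ as in \eqref{E:AH}, set
$$
f_H(y)=\norm{A_H\big((y+j\alpha)_{j\in\Z}\big)}.
$$
This is the norm of the $H$-th ergodic average of the function $(y,g)\mapsto\pi(g)\xi$ under \eqref{E:skew}. That function has zero integral, so $\int f_H\,dm\to0$. Each $f_H$ is bounded and continuous almost everywhere. Translation by $\alpha$ is ergodic, so all its orbits are equidistributed. Hence, for every $y\in\T^d$, inequality \eqref{E:blocks} with $x_n=y+n\alpha$ gives
$$
\limsup_{N\to\infty}\norm{\E_{n\leq N}\,\pi\big(u(y+\alpha)\cdots u(y+n\alpha)\big)\xi}\leq\int f_H\,dm .
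$$
Let $H\to\infty$ and apply Weyl's criterion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:SkewShift}]
If $j$ and $f$ are as in the statement, then $e(-jx_1)f(z)$ is a non-constant invariant function.

For the converse, note that for every $r\geq2$ the skew shift on $\T^r$ has the form \eqref{E:T}, with $y=x_r$ and $s=x_{r-1}$. For $r=2$ the space $\Omega$ is a point and $b=\alpha$. For $r\geq3$ we have $\Omega=\T^{r-2}$ and $b=x_{r-2}$.

Let $F$ be a square integrable invariant function and let $\Phi$ be the corresponding section. By Theorem~\ref{T:Sections}, $\Phi$ does not depend on $x_k$. By Proposition~\ref{P:Values}, for every value $U'$ of $U$ it is an invariant section over the skew shift on $\T^{k-1}$, for the constant step function $U'$. Applying Theorem~\ref{T:Sections} repeatedly, we find that $\Phi$ depends only on $x_1$ and satisfies
$$
\Phi(x_1)=U'\,\Phi(x_1+\alpha)\quad\text{almost everywhere, for every value } U' \text{ of } U.
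$$
So its Fourier coefficients $\phi_j\in L^2(\nu)$ satisfy $\phi_j\circ S_y=e(-j\alpha)\phi_j$ for every $y$. The family is ergodic, so $\phi_0$ is constant. If there is no eigenfunction of the kind described in the statement, then $\phi_j=0$ for all $j\neq0$, and $F$ is constant.
\end{proof}

\end{document}
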